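\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The gamma filtration for $Spin(17)$]{The gamma filtration for $Spin(17)$ and a count of $2$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yagita proved that the Chow ring of the versal flag variety of $Spin(17)$
does not inject into the graded ring of the gamma filtration, contrary to a
conjecture of Karpenko. We prove this by counting. On the maximal orthogonal
Grassmannian, the Chow group of $3$-dimensional cycles contains $(\bZ/2)^4$,
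and the corresponding graded piece of $K$-theory cannot. The only property of
the $K$-group that is needed is that it is free.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=Spin(2\ell+1)$ be the split spin group over a field $k$ of any
characteristic, and let $B$ be a Borel subgroup. Choose an embedding
$G\subset GL_N$. The generic fiber $\bG$ of $GL_N\to GL_N/G$ is a versal
$G$-torsor, and $\bF=\bG/B$ is the versal flag variety. Sending a subvariety to
its structure sheaf defines a surjection
\[ \varphi: CH^*(\bF)\twoheadrightarrow gr_{geo}^*(\bF) \]
onto the graded ring of the geometric filtration of $K^0(\bF)$. Since
$CH^*(\bF)$ is generated by Chern classes, this filtration is also the gamma
filtration. As in \cite{Ya}, we denote the kernel of $\varphi$ by $I(1)$.

Karpenko's conjecture \cite{Ka1} asserts that $I(1)=0$. It holds for
$\ell\le 5$ \cite{Ka2}. Our purpose is to give a simple proof that it fails for
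$\ell=8$.

\begin{thm}[Yagita, {\cite[Theorem 10.4]{Ya}}]\label{main}
For $G=Spin(17)$ we have $I(1)\ne 0$. More precisely, $I(1)$ contains an
element of order $2$ which is nonzero in $CH^*(\bF)/2$.
\end{thm}

Such an element survives localization at $2$, which is the setting of
\cite{Ya}.

Yagita treated $\ell=8,9$ in characteristic $0$, using generalized Rost motives
and Morava $K$-theories. Karpenko \cite{Ka3} gave a simpler proof for $\ell=8$,
valid in any characteristic. His method was extended to $\ell=9,10$ by
Baek--Karpenko \cite{Ba-Ka}, and to $\ell=2^t\ge 8$ by Baek--Devyatov
\cite{Ba-De}. It has two halves. A Steenrod operation shows that a certain
$3$-dimensional cycle is not divisible by $2$. Then a calculation with
$K$-theoretic Schubert classes, in the Rees ring of the filtration, shows that
its image is divisible by $2$. Recently Petrov--Wohlschlager--Zolotarev
\cite{Pe-Wo-Zo} obtained $\ell=7,\dots,10$ and $13,\dots,16$ from computer
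calculations in truncated Brown--Peterson theory.

We keep the idea of Karpenko's first half and dispense with the second. Let
$X$ be the maximal orthogonal Grassmannian of $\bG$. The sheaves on $X$ with
support of dimension $\le 2$ span a subgroup of rank at most $3$ in the free
group $K^0(X)$. Hence the next graded piece has at most $8$ elements killed by
$2$. On the other hand, Steenrod operations exhibit $16$ such elements in
$CH_3(X)$. Thus no element of $K^0(X)$ has to be computed.

The detection of cycles by a Steenrod operation followed by $\deg/\ind(X)$
is taken from \cite{Ka3}. Up to powers of a divisor, three of the four
monomials that we use appear in \cite[\S 10]{Ya}. The value $\ind(X)=16$ is due
to Totaro \cite{To}, and we include a proof. Using the freeness of $K^0$ to
count torsion in $gr_{geo}^*$ is an old device (see \cite{Ka0}). What is new
here is the comparison of the two counts.

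In \S 2 we collect the standard facts on $X$. The upper bound is proved in
\S 3, and the lower bound in \S 4. In \S 5 we take $\ell=8$ and finish the
proof of Theorem \ref{main}. The last two sections are complements. In \S 6 we
identify the element of $I(1)$ that the count produces, and in \S 7 we treat
$\ell=9,10$.

\section{Versal flag varieties for $Spin(2\ell+1)$}

Let $\ell\ge 6$. The torsor $\bG$ defines a quadratic space $V$ of dimension
$2\ell+1$. Let $X=\bG/P$ be the variety of its totally isotropic subspaces of
dimension $\ell$, so that $d=\dim X=\ell(\ell+1)/2$. Let $U$ be the dual of the
tautological bundle, and put $c_i=c_i(U)$. The last fundamental weight of $G$
is a character of $P$, and gives a line bundle $L$ with $L^2\cong\det U$. Put
$e=c_1(L)$, so that $c_1=2e$. We write $Ch^*(X)=CH^*(X)/2$.

The trivial bundle $V$ has a filtration whose quotients are $U^*$, a line
bundle, and $U$. The line bundle has first Chern class
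$-c_1(U^*)-c_1(U)=0$, so $c(U)c(U^*)=1$. In degree $2$ this says
$2c_2=c_1^2=4e^2$, and modulo $2$ it says $c(U)^2=1$. Therefore
\begin{equation}\label{q}
2q=0\ \text{ in } CH^2(X),\quad\text{where } q=c_2-2e^2,
\end{equation}
\begin{equation}\label{sq}
c_1=0\quad\text{and}\quad c_i^2=0\ \ (i\ge1)\quad\text{in } Ch^*(X).
\end{equation}

Let $\bar X$ be $X$ over an algebraic closure. Its Chow ring is well known
(\cite{Vi}, \cite[\S 86]{El-Ka-Me}). There are classes $e_i\in CH^i(\bar X)$,
$1\le i\le\ell$, whose square-free products form a $\bZ$-basis, and
$e_1\cdots e_\ell$ is the class of a point. With $e_i=0$ for $i>\ell$, we have
\begin{equation}\label{rel}
e_i^2=(-1)^{i+1}e_{2i}+2\sum_{j=1}^{i-1}(-1)^{j+1}e_{i-j}e_{i+j}.
\end{equation}
The restriction $\res:CH^*(X)\to CH^*(\bar X)$ sends $c_i$ to $2e_i$, and hence
$e$ to $e_1$. Its kernel is torsion, by the transfer argument.

The projection $\pi:\bF\to X$ is the complete flag bundle of $U$. Let
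$t_1,\dots,t_\ell$ be the Chern roots of $U$. Then $CH^*(\bF)$ is a free
$CH^*(X)$-module on the monomials $t^a=\prod t_i^{a_i}$ with
$0\le a_i\le\ell-i$. In particular $\pi^*$ is injective, both integrally and
modulo $2$. It commutes with $\varphi$, since $\pi$ is flat. So it is enough to
find the element of Theorem \ref{main} on $X$.

\begin{lemma}[\cite{Ka1}, \cite{Ka2}]\label{gen}
The ring $CH^*(X)$ is generated by $e,c_1,\dots,c_\ell$.
\end{lemma}
\begin{proof}
Both maps $CH^*_B(pt)\to CH^*(GL_N/B)\to CH^*(\bF)$ are onto. Indeed $GL_N$ is
open in the representation of $B$ on $N\times N$ matrices, and $\bF$ is the
generic fiber of $GL_N/B\to GL_N/G$. Hence $CH^*(\bF)$ is generated by the
Chern classes of the characters of $B$, that is, by $e,t_1,\dots,t_\ell$. Every
polynomial in these is a combination of the above $t^a$ with coefficients
polynomial in $e$ and the $c_i$. Write $\pi^*x$ in this way and compare the
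coefficients of $t^0=1$.
\end{proof}

\section{The geometric filtration of $K$-theory}

Let $K_{(i)}\subset K^0(X)$ be generated by the coherent sheaves with support
of dimension $\le i$, and put $gr_i(X)=K_{(i)}/K_{(i-1)}$. Thus $\varphi$ maps
$CH_i(X)$ onto $gr_i(X)$. By Panin's theorem \cite{Pa}, the group $K^0$ of a
twisted flag variety is free abelian of finite rank.

\begin{lemma}\label{upper}
At most $8$ elements of $gr_3(X)$ are killed by $2$.
\end{lemma}
\begin{proof}
Since $K^0(X)$ is torsion free, $\xi\mapsto2\xi$ induces an injection
\[ \{\xi\in K_{(3)}\mid 2\xi\in K_{(2)}\}/K_{(2)}\ \hookrightarrow\
K_{(2)}/2K_{(2)}. \]
The rank of $gr_i(X)$ is at most that of $CH_i(\bar X)$, which is the number of
subsets of $\{1,\dots,\ell\}$ with sum $i$. For $i=0,1,2$ this number is $1$.
So $K_{(2)}$ is free of rank at most $3$.
\end{proof}

\section{Steenrod operations and four torsion classes}

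Let $\ind(X)$ be the positive generator of $\deg(CH_0(X))$. We have a
homomorphism
\[ \varepsilon:Ch_0(X)\to\bZ/2,\qquad
\varepsilon(z)=\deg(z)/\ind(X)\mod 2. \]
Let $J$ be the ideal $(c_2,c_4)$ of $Ch^*(X)$. From \eqref{rel} we get
$e_2=e_1^2$ and $e_4=2e_1e_3-e_1^4$. Hence for $y\in CH_2(X)$ and
$y'\in CH_4(X)$,
\[ \deg(c_2y)=2\deg(e^2y),\qquad \deg(c_4y')=2\deg((ec_3-e^4)y'). \]
So $\varepsilon$ vanishes on $J\cap Ch_0(X)$.

Let $S=1+S^1+S^2+\cdots$ be the total Steenrod operation on mod $2$ Chow rings
of smooth varieties (\cite{Br}, and \cite{Pr} in characteristic $2$). Here $S^i$
raises codimension by $i$. The map $S$ is a ring homomorphism, commutes with
pull-backs, and sends a divisor class $t$ to $t+t^2$. By the splitting
principle, Chern classes therefore obey the Wu formula
\[ S^jc_i=\sum_{r=0}^j\binom{i-j+r-1}{r}c_{j-r}c_{i+r}\qquad(j<i). \]
As $c_1=0$ in $Ch^*(X)$, it gives
\[ S^1c_2=c_3,\quad S^1c_4=c_5,\quad S^1c_3=S^1c_5=0, \]
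\[ S^2c_3=c_5+c_2c_3,\quad S^2c_4=c_6+c_2c_4. \]
In this section $\equiv$ means congruence modulo $J$, and dots stand for terms
of higher codimension than the last one written. Since $c_3^2=c_5^2=0$ by
\eqref{sq}, we obtain
\begin{equation}\label{lead}
\begin{aligned}
S(c_2)&\equiv c_3+\cdots, &
S(c_2c_3)&\equiv c_3c_5+\cdots,\\
S(c_4)&\equiv c_5+\cdots,\qquad &
S(c_4c_5)&\equiv c_5c_6+\cdots.
\end{aligned}
\end{equation}
For $c_2c_3$, multiply $S(c_2)=c_2+c_3+c_2^2\equiv c_3$ by
$S(c_3)\equiv c_3+c_5+\cdots$. For $c_4c_5$, multiply
$S(c_4)\equiv c_5+c_6+\cdots$ by $S(c_5)$, which has no term of codimension $6$.

We consider the following condition on a class $w\in CH^{d-16}(X)$:
\[ (*)\qquad \varepsilon(m)=1,\quad\text{where } m=c_3c_5c_6e^2w. \]

\begin{lemma}\label{lower}
If $w$ satisfies $(*)$, then the classes
\[ x_1=qc_5c_6w,\quad x_2=qc_4c_6ew,\quad x_3=qc_4c_5e^2w,\quad
x_4=qc_3c_6e^2w \]
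generate a subgroup $(\bZ/2)^4\subset CH_3(X)$, which injects into $Ch_3(X)$.
\end{lemma}
\begin{proof}
By \eqref{q} we have $2x_j=0$, so we only have to prove linear independence in
$Ch_3(X)$. There $q=c_2$, and we group the factors as
\[ x_1=(c_2)c_5c_6w,\quad x_2=(c_2)(c_4)c_6ew, \]
\[ x_3=(c_2)(c_4c_5)e^2w,\quad x_4=(c_2c_3)c_6e^2w. \]
Apply \eqref{lead} to the brackets, and $S(y)=y+\cdots$ to the other factors.
We find
\begin{equation}\label{Sx}
S(x_1)\equiv c_3c_5c_6w+\cdots,\quad S(x_2)\equiv c_3c_5c_6ew+\cdots,\quad
S(x_3)\equiv S(x_4)\equiv m.
\end{equation}

It remains to separate $x_3$ from $x_4$. The derivation $S^1$ kills $c_2c_3$
and $c_4c_5$, by \eqref{sq}. Hence in $Ch^*(X)$
\[ S^1x_3=c_3(c_4c_5)e^2w+(c_2)(c_4c_5)S^1(e^2w),\qquad
S^1x_4=(c_2c_3)S^1(c_6e^2w). \]
By \eqref{lead}, the operation $S^2$ sends all multiples of $(c_2)(c_4c_5)$ and
of $(c_2c_3)$ into $J$, and $S^2(c_3(c_4c_5)e^2w)\equiv m$. So
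\begin{equation}\label{SSx}
S^2S^1x_3\equiv m,\qquad S^2S^1x_4\equiv0.
\end{equation}

Define $f_1,\dots,f_4:Ch_3(X)\to\bZ/2$ by the left column below. Their values
follow from \eqref{Sx}, \eqref{SSx} and $(*)$:
\begin{equation}\label{table}
\begin{array}{l|cccc}
 & x_1&x_2&x_3&x_4\\ \hline
f_1(x)=\varepsilon(e^2S^1x)&1&0&0&0\\
f_2(x)=\varepsilon(eS^2x)&\ast&1&0&0\\
f_3(x)=\varepsilon(S^2S^1x)&\ast&\ast&1&0\\
f_4(x)=\varepsilon(S^3x)&\ast&\ast&1&1
\end{array}
\end{equation}
This matrix is invertible.
\end{proof}

By Lemma \ref{upper}, the map $\varphi$ cannot be injective on this subgroup of
order $16$. We have proved the following criterion.

\begin{cor}\label{crit}
If some $w$ satisfies $(*)$, then the kernel of $\varphi:CH_3(X)\to gr_3(X)$
contains a nonzero combination of $x_1,\dots,x_4$. It has order $2$ and is
nonzero in $Ch_3(X)$.
\end{cor}

\section{$Spin(17)$ and the counterexample}

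Now let $\ell=8$, so that $d=36$.

\begin{lemma}[Totaro \cite{To}]\label{index}
We have $\ind(X)=16$ and $\varepsilon(c_3c_5c_6c_7e^{15})=1$.
\end{lemma}
\begin{proof}
By \eqref{rel}, $e_i^2=e_{2i}$ mod $2$. Thus $e_1^{15}=e_1e_2e_4e_8$ mod $2$,
and the degree of $c_3c_5c_6c_7e^{15}$ is an odd multiple of $16$. By Lemma
\ref{gen}, it remains to show that $16$ divides
\[ \res(e^sc_{i_1}\cdots c_{i_r})=2^re_1^se_{i_1}\cdots e_{i_r}
\qquad\text{when } s+i_1+\dots+i_r=36. \]
We may assume $r\le3$. Since $e_1^8=e_4^2$ mod $4$, relation \eqref{rel} gives
\[ e_1^8=2a-e_8\quad\text{with}\quad a=e_3e_5+e_2e_6+e_1e_7\mod 2. \]
Here $e_8^2=0$, and $a^2$ is divisible by $2$ because $e_5^2,e_6^2,e_7^2$ are.
Hence
\[ e_1^{16}=4a^2-4ae_8,\qquad e_1^{24}=8a^3-12a^2e_8,\qquad
e_1^{32}=(e_1^{16})^2 \]
are divisible by $4$, $8$, $16$ respectively. As $s\ge36-8r$, the only case left
is $r=3$ with $12\le s\le15$. Then $i_1+i_2+i_3\ge21$, so either some index is
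$8$ or all three are $7$. The missing factor $2$ comes from $e_1^8e_8=2ae_8$ or
from $e_7^2=2e_6e_8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{index}, the class $w=c_7e^{13}$ satisfies $(*)$. Take the element
given by Corollary \ref{crit} and pull it back to $\bF$.
\end{proof}

\section{The element of $I(1)$}

The proof of Theorem \ref{main} is complete. We now show that the count also
recovers the explicit class of the earlier proofs. For this we use the
classical relation, going back to Adams \cite{Ad}, between the denominators of
the Chern character and the inverse of $S$.

\begin{lemma}\label{ch}
The maps $f_1,f_2,f_3$ vanish on the kernel of $\varphi:CH_3(X)\to gr_3(X)$.
\end{lemma}
\begin{proof}
Let $R(e,c_1,\dots,c_\ell)$ be an integral polynomial, homogeneous of
codimension $j$. Put
\[ \xi_R=R\big(L-1,\gamma^1(U-\ell),\dots,\gamma^\ell(U-\ell)\big)\in K^0(X). \]
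Since $\varphi$ is a ring map compatible with Chern classes
\cite[Chapter 15]{Fu}, the element $\xi_R$ lies in $K_{(d-j)}$ and represents
$\varphi(R)$. By Lemma \ref{gen}, the $\xi_R$ with $j\ge d-2$ generate
$K_{(2)}$.

Let $\sigma_i$ be the elementary symmetric functions. If $U=\sum L_n$ is a sum
of line bundles, then $\gamma^i(U-\ell)=\sigma_i(L_1-1,\dots,L_\ell-1)$. So
$\ch(\xi_R)$ has no terms of codimension $<j$, and
\[ \sum_{r\ge0}2^r\ch_{j+r}(\xi_R)
=R\big(g(e),\sigma_1(g(t_1),\dots,g(t_\ell)),\dots,
\sigma_\ell(g(t_1),\dots,g(t_\ell))\big), \]
where $g(t)=(\exp(2t)-1)/2$. The series $g$ has coefficients in $\bZ_{(2)}$.
Modulo $2$ it is $t+t^2+t^4+t^8+\cdots$, the inverse of $t+t^2$ under
composition. Thus the right side defines an element of
$CH^*(X)\otimes\bZ_{(2)}$ which reduces to $S^{-1}(R)$. By the Adem relations
$S^1S^1=0$ and $S^1S^2=S^3$, we have $S^{-1}=1+S^1+S^2+S^2S^1+\cdots$.

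For $r=1,2,3$ define $\lambda_r:K^0(X)\to\bQ$ by
\[ \lambda_r(\xi)=2^r\deg\big(e^{3-r}\ch_{d-3+r}(\xi)\big)/\ind(X). \]
If $j=d-3$, then $\lambda_r(\xi_R)$ lies in $\bZ_{(2)}$ and reduces to $f_r(R)$.
If $j\ge d-2$, then $\lambda_r(\xi_R)\in2^{j-d+3}\bZ_{(2)}$, so
$\lambda_r(K_{(2)})\subset2\bZ_{(2)}$. An element of the kernel is given by a
polynomial $R$ with $j=d-3$ and $\xi_R\in K_{(2)}$. Hence $f_r(R)=0$.
\end{proof}

\begin{thm}\label{explicit}
If $w$ satisfies $(*)$, then $\varphi(x_4)=0$. In particular, for $G=Spin(17)$
the class
\[ (c_2-2e^2)c_3c_6c_7e^{15}\in CH^{33}(\bF) \]
lies in $I(1)$, has order $2$, and is not divisible by $2$.
\end{thm}
\begin{proof}
By \eqref{table}, the only nonzero combination of $x_1,\dots,x_4$ killed by
$f_1,f_2,f_3$ is $x_4$. Apply Corollary \ref{crit} and Lemma \ref{ch}.
\end{proof}

{\bf Remark.} Modulo $2$ this class is Yagita's product $c_2c_3c_6c_7$
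multiplied by $e^{15}$. This is the form that the counterexample takes in
\cite{Ka3}.

\section{$Spin(19)$, $Spin(21)$}

The same criterion gives the counterexamples of \cite[Lemma 10.5]{Ya} and
\cite{Ba-Ka}. Here we quote the index. By the proof of Lemma \ref{gen},
$\ind(X)=\ind(\bF)$ is the torsion index of $G$. By Totaro \cite{To}, it is
$2^4$ for $\ell=9$ and $2^5$ for $\ell=10$.

\begin{cor}
The class $qc_3c_6e^{31}$ for $G=Spin(19)$, and the class
$qc_3c_6c_{10}e^{31}$ for $G=Spin(21)$, lie in $I(1)$ and are nonzero in
$CH^*(\bF)/2$.
\end{cor}
\begin{proof}
In both cases \eqref{rel} gives $e_{10}^2=0$ and
\[ e_1^{15}=e_1e_2e_4e_8\mod 2,\qquad
e_1^{16}=e_8^2=2(e_7e_9-e_6e_{10})\mod 4. \]
So for $\ell=9$ the degree of $c_3c_5c_6e^{31}$ is an odd multiple of $2^4$, and
for $\ell=10$ the degree of $c_3c_5c_6c_{10}e^{31}$ is an odd multiple of $2^5$.
Thus $(*)$ holds with $w=e^{29}$ and $w=c_{10}e^{29}$ respectively. Apply Lemma
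\ref{lower} and Theorem \ref{explicit}.
\end{proof}

\end{document}
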